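\documentclass{amsbook}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tb}{\tilde b}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{chapter}

\begin{document}

\title{A sharp $Tb$ theorem for non-homogeneous multilinear singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global $Tb$ theorem for $k$-linear singular integrals and measures of polynomial growth under the classical Dini condition on the kernel, and show that the theorem fails for every other modulus of continuity. No weak boundedness property is assumed, and the testing conditions only ask for a bound on a fixed, arbitrarily small, proportion of each cube. This strengthens the bilinear theorem of Martikainen and Vuorinen. For non-doubling measures the sufficiency of the Dini condition is new already in the linear $T1$ theorem. The main tool is an estimate, valid for arbitrary measures, which shows that martingale differences are small on average near the boundaries of their own random grid.
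\end{abstract}

\maketitle

\chapter{Introduction}

Since the work of Nazarov--Treil--Volberg \cite{NTV}, $Tb$ theorems for non-doubling measures have mostly been proved by martingale expansions over random dyadic grids; see Tolsa \cite{To} for the theory and its applications. Martikainen--Vuorinen \cite{MV} carried these methods over to bilinear operators. Their global $Tb$ theorem \cite[Theorem 1.1]{MV} asks three things of the operator: a H\"older continuous kernel, testing conditions in $L^{s,\infty}$ for some $s>0$, and a weak boundedness property for all of its Lipschitz suppressions. (They can omit the last one under $L^1$ testing.) We find the optimal form of the first hypothesis, weaken the second and remove the third, for $k$-linear operators with any $k\ge1$.

Kernel regularity is usually measured by the conditions
$$
\textup{Dini}_\beta\colon\qquad \int_0^1\psi(\tau)\Big(1+\log\frac1\tau\Big)^{\beta}\frac{d\tau}{\tau}<\infty
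$$
on the modulus of continuity $\psi$. The classical Dini condition is $\beta=0$. For the linear $T1$ theorem with Lebesgue measure, $\beta=1/2$ goes back to Figiel \cite{Fi} and Deng--Yan--Yang \cite{DYY}. Lerner--Ombrosi \cite{LO} asked whether $\beta=0$ is enough, and K.~Li \cite{Li} has very recently proved that it is, using Fourier analysis. Outside that setting the best results known to us carry a logarithm. They are due to Grau de la Herr\'an--Hyt\"onen \cite{GH} (linear non-homogeneous $T1$, $\beta=1/2$), Airta--Martikainen--Vuorinen \cite{AMV} (multilinear $T1$ for Lebesgue measure, $\beta=1/2$) and Martikainen--Vuorinen \cite[Chapter 8]{MV} (bilinear non-homogeneous $Tb$, $\beta=1$). We reach $\beta=0$ in the multilinear non-homogeneous $Tb$ theorem.

Testing conditions without any integrability appear in the linear \emph{local} $Tb$ theorems of Hyt\"onen--Nazarov \cite{HN} and Merlo--Mourgoglou--Puliatti \cite{MMP}. There the kernels are H\"older continuous, and the maximal truncations are assumed to be bounded outside a small part of each cube or ball. We test one truncation at a time, and the exceptional set may depend on the truncation and fill most of the cube. On the other hand, our theorem is global, as is that of \cite{MV}: we do not treat test functions that vary with the cube.

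\subsection*{The setting and the main theorem}
We write $|x|$ for the maximum norm of $\R^n$, so that $B(x,r)=\{y\colon |y-x|\le r\}$ is a cube. Throughout, $\mu$ is a Radon measure of order $m\in(0,n]$, that is, $\mu(B(x,r))\le C_\mu r^m$ for all $x$ and $r$.

A \emph{modulus of continuity} is a non-decreasing subadditive function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, normalised by $\psi(1)=1$. Thus $\psi(s\tau)\le(1+s)\psi(\tau)$, and $\tau\le2\psi(\tau)$ for $\tau\le1$. For $\bx=(x_0,\dots,x_k)\in(\R^n)^{k+1}$ put $\rho=\rho(\bx)=\max_{i,j}|x_i-x_j|$. A complex function $K$ on $\{\rho>0\}$ is a \emph{$k$-linear $\psi$-kernel} if
\begin{equation}\label{eq:kernel}
|K(\bx)|\le\frac{C_K}{\rho(\bx)^{km}},\qquad
|K(\bx)-K(\bx')|\le\frac{C_K}{\rho(\bx)^{km}}\,\psi\Big(\frac{|x_j-x_j'|}{\rho(\bx)}\Big)
\end{equation}
whenever $\bx'$ differs from $\bx$ in only one entry $j\in\{0,\dots,k\}$ and $|x_j-x_j'|\le\rho(\bx)/4$. It is a \emph{Dini kernel} if $\int_0^1\psi(\tau)\,d\tau/\tau<\infty$, or equivalently $\sum_{s\ge0}\psi(2^{-s})<\infty$.

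For $\vec f=(f_1,\dots,f_k)$ with $f_i\in L^{p_i}(\mu)$, $1\le p_i<\infty$, we set
$$
T_\delta\vec f(x_0)=\int_{\rho(\bx)>\delta}K(\bx)\prod_{i=1}^kf_i(x_i)\,d\mu(x_i),\qquad T_\sharp\vec f=\sup_{\delta>0}|T_\delta\vec f|.
$$
The integrals converge absolutely. The adjoint $T^{j*}$ is obtained by interchanging $x_0$ and $x_j$ in the kernel, and $T^{0*}=T$. Given $b_0,\dots,b_k$, let $\vec b^{\,0}=(b_1,\dots,b_k)$, and for $j\ge1$ let $\vec b^{\,j}$ be this tuple with $b_j$ replaced by $b_0$. Multiplication of a tuple by $1_Q$ acts on every entry.

A function $b$ is \emph{accretive} if $\|b\|_{L^\infty(\mu)}\le C_b$ and $|\int_Qb\,d\mu|\ge c_b\mu(Q)$ for all cubes $Q$, where $c_b>0$. A cube $Q$ has \emph{$t$-small boundary} if
$$
\mu(\{x\in2Q\colon\dist(x,\partial Q)\le\lambda\ell(Q)\})\le t\lambda\mu(2Q),\qquad\lambda>0.
$$
We fix a dimensional constant $t$ so large that for every cube $Q$ some concentric cube between $Q$ and $1.1Q$ has $t$-small boundary \cite[Lemma 9.43]{To}. We call $Q$ \emph{regular} if it has $t$-small boundary and $\mu(2Q)\le4^{n+1}\mu(Q)$.

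\begin{theorem}\label{thm:main}
Let $k\ge1$, let $\mu$ be a measure of order $m$ on $\R^n$, let $K$ be a $k$-linear Dini kernel, and let $b_0,\dots,b_k$ be accretive. Suppose that there are $\theta>0$ and $A<\infty$ such that
\begin{equation}\label{eq:test}
\mu\big(\{x\in Q\colon|T^{j*}_\delta(1_Q\vec b^{\,j})(x)|\le A\}\big)\ge\theta\mu(Q)
\end{equation}
for all $j=0,\dots,k$, all $\delta>0$ and all regular cubes $Q$. Then, whenever $1<p_1,\dots,p_k<\infty$ and $1/p=\sum_i1/p_i$,
\begin{equation}\label{eq:concl}
\|T_\sharp\vec f\|_{L^p(\mu)}\lesssim\prod_{i=1}^k\|f_i\|_{L^{p_i}(\mu)},\qquad
\|T_\sharp\vec f\|_{L^{1/k,\infty}(\mu)}\lesssim\prod_{i=1}^k\|f_i\|_{L^1(\mu)}.
\end{equation}
The constants depend only on $n,m,k,C_\mu,C_K,c_b,C_b,\theta,A$, the Dini integral of $\psi$ and the exponents.
\end{theorem}

Conversely, \eqref{eq:concl} implies \eqref{eq:test}, by duality and Chebyshev's inequality. The assumption on $\psi$ cannot be relaxed at all.

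\begin{theorem}\label{thm:sharp}
Let $n,k\ge1$, let $\mu$ be Lebesgue measure, $m=n$, and let $\psi$ be any modulus of continuity with $\int_0^1\psi(\tau)\,d\tau/\tau=\infty$. There is a $k$-linear $\psi$-kernel such that
$$
\sup_{j,\delta,Q}\|T_\delta^{j*}(1_Q,\dots,1_Q)\|_{L^\infty}<\infty,
$$
but the truncation $T_1$ is unbounded from $L^{p_1}\times\dots\times L^{p_k}$ to $L^{p,\infty}$ for all $1\le p_i<\infty$ and $1/p=\sum_i1/p_i$.
\end{theorem}

\begin{remark}
The case $k=2$ of Theorem \ref{thm:main} contains Theorem 1.1 and Corollary 1.2 of \cite{MV}. Indeed, by Lemma \ref{lem:basic}(a) below, the truncations used there differ from ours by at most a constant times a product of maximal functions. This affects neither the hypotheses nor the conclusion. Their $L^{s,\infty}$ testing conditions then give \eqref{eq:test} with $\theta=1/2$ and a large $A$.
\end{remark}

\subsection*{The steps of the proof}
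\begin{enumerate}
\item \emph{Improve the testing conditions.} Proposition \ref{prop:JN} turns \eqref{eq:test} into exponential integrability on all cubes. This is in the spirit of the John--Str\"omberg characterisation of BMO \cite{St}. An intermediate value argument in the truncation parameter allows every $\theta>0$.
\item \emph{Control martingale differences near the grid.} This is Proposition \ref{prop:boundary}, the main new tool.
\item \emph{Prove the linear $Tb$ theorem for Dini kernels.} This is Theorem \ref{thm:linear}. As in Li \cite{Li}, we cut the kernel into annular pieces and group the scales into blocks of length $2^\nu$, which leads to the series $\sum_\nu2^\nu\psi(2^{-2^\nu})$. Step 2 and Carleson embeddings take the place of his Fourier multipliers.
\item \emph{Freeze all but two functions.} Proposition \ref{prop:freeze} deduces multilinear bounds from the linear theorem by induction. For $T1$ theorems with Lebesgue measure this idea goes back to Christ--Journ\'e \cite{CJ} and Grafakos--Torres \cite{GT}.
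\item \emph{Pass to all exponents and to $T_\sharp$.} Chapter \ref{ch:end} uses Tolsa's Calder\'on--Zygmund decomposition and a Cotlar inequality modelled on \cite[Chapter 5]{MV}.
\end{enumerate}
The pieces are assembled in Chapter \ref{ch:proof}, and Theorem \ref{thm:sharp} is proved in Chapter \ref{ch:sharp}.

\subsection*{What is new in the linear theory}
For a general measure, the interaction of two adjacent dyadic cubes is not controlled by the size of the kernel. In \cite{NTV,MV} it is handled with independent grids, surgery, and the absorption of a small multiple of the operator norm. Independent grids are used because a martingale difference depends on the very grid whose boundaries one wants to avoid. Our observation is that when the grid moves in only one coordinate direction, all the relevant averages are dominated by a single uncentred one-dimensional maximal function. That operator is bounded on $L^2$ for every measure. Consequently one random translation suffices, and no surgery or suppression is needed.

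\subsection*{Further notation}
Implicit constants depend only on the quantities listed in Theorem \ref{thm:main} and on the implicit constants in the hypotheses at hand. Cubes are closed or half-open, with sides parallel to the axes. (Accretivity for closed cubes implies it for half-open ones by exhaustion.) We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\langle f,g\rangle=\int fg\,d\mu$, and $\langle f\rangle_E$ for the $\mu$-average of $f$ over $E$, taken to be zero if $\mu(E)=0$. The maximal function $Mf(x)=\sup_r\langle|f|\rangle_{B(x,r)}$ is of weak type $(1,1)$ by the Besicovitch covering theorem. We put $\calM\vec f=\prod_{i=1}^kMf_i$.

Let $\eta$ be the continuous function that equals $1$ on $[0,1/2]$, vanishes on $[1,\infty)$ and is affine in between. Since $\rho$ is $1$-Lipschitz in each variable and $\tau\le2\psi(\tau)$ for $\tau\le1$, the kernels $K\eta(\rho/r)$ satisfy \eqref{eq:kernel} uniformly in $r>0$.

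We call a kernel \emph{tame} if it is bounded and vanishes for large $\rho$. The untruncated operator $T$ is then defined by an absolutely convergent integral. Tameness is only used qualitatively.

\begin{lemma}\label{lem:basic}
Let $K$ be a Dini kernel, $x_0=x\in\R^n$ and $r>0$. In \textup{(b)} and \textup{(c)} assume that $f_i\in L^{p_i}(\mu)$ with $1\le p_i<\infty$.
\begin{itemize}
\item[(a)] For $r'\ge r$ we have
$$\int_{r\le\rho\le r'}|K|\prod_{i=1}^k|f_i(x_i)|\,d\mu(x_i)\lesssim\Big(1+\log\frac{r'}r\Big)\calM\vec f(x).$$
\item[(b)] If $|x-x'|\le r$, then $|T_r\vec f(x)-T_r\vec f(x')|\lesssim\calM\vec f(x)$.
\item[(c)] If $x\in\spt\mu$, there is $r'\ge r$ such that $B(x,r')$ is regular and $|T_r\vec f(x)-T_{r'}\vec f(x)|\lesssim\calM\vec f(x)$.
\item[(d)] If $k\ge2$, then for every $x_1$,
$$\int_{\rho\ge r}\rho^{-km}\prod_{i=2}^k|f_i(x_i)|\,d\mu(x_i)\lesssim r^{-m}\prod_{i=2}^kMf_i(x).$$
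\end{itemize}
\end{lemma}

\begin{proof}
Put $\Theta(s)=s^{-m}\mu(B(x,s))\le C_\mu$. If $\rho\le s$, then every $x_i$ lies in $B(x,s)$. Hence
\begin{equation}\label{eq:shell}
\int_{s/4\le\rho\le s}\rho^{-km}\prod_{i=1}^k|f_i(x_i)|\,d\mu(x_i)\lesssim\Theta(s)^k\calM\vec f(x),
\end{equation}
which gives (a). With one integration fewer, the same shell contributes $\lesssim s^{-m}\prod_{i\ge2}Mf_i(x)$, which gives (d).

In (b), neither truncation is active on $\{\rho(\bx)>4r\}$, and this region contributes $\lesssim\sum_{l\ge1}\psi(4^{-l})\calM\vec f(x)$ by \eqref{eq:kernel} and \eqref{eq:shell}. On its complement all $x_i$ lie in $B(x,4r)$ and both truncated kernels are $\lesssim r^{-km}$.

For (c), let $l\ge0$ be the least integer with $\mu(B(x,4^{l+1}r))\le4^{n+1}\mu(B(x,4^lr))$. It exists by the growth condition. By minimality, $\Theta(4^sr)\le C_\mu4^{s-l}$ for $0\le s\le l$. Choose $r'\in[4^lr,1.1\cdot4^lr]$ so that $B(x,r')$ has $t$-small boundary. This cube is regular, and the estimate follows by summing \eqref{eq:shell}.
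\end{proof}

\chapter{Self-improvement of the testing conditions}

In this chapter the truncation is fixed, and accretivity plays no role.

\begin{proposition}\label{prop:JN}
Let $K$ be a Dini kernel, $\delta>0$, and $\vec b=(b_1,\dots,b_k)$ with $\|b_i\|_\infty\le C_b$. Suppose that $\mu(\{x\in R\colon|T_\delta(1_R\vec b)|\le A\})\ge\theta\mu(R)$ for all regular cubes $R$. Then, for every cube $Q$ and with a constant independent of $\delta$,
$$
\int_Q|T_\delta(1_{2Q}\vec b)|^2\,d\mu\lesssim\mu(2Q).
$$
\end{proposition}

\begin{proof}
Write $X_r=T_r(1_{2Q}\vec b)$. On $2Q$ we have $X_r=0$ for $r\ge2\ell(Q)$, and so Lemma \ref{lem:basic}(a) gives
\begin{equation}\label{eq:log}
|X_r(x)|\lesssim1+\log^+(\ell(Q)/r),\qquad x\in2Q.
\end{equation}

\emph{Claim 1. If $R=B(x,r)\subset2Q$ is regular and $r\ge\delta$, then $|X_\delta-X_r(x)|\le C_1$ on a subset of $R$ of measure at least $\theta\mu(R)/2$.}

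Let $y\in R$ and $d=\dist(y,\partial R)>0$. The difference $X_\delta(y)-T_\delta(1_R\vec b)(y)$ is the part of the integral $X_\delta(y)$ in which some $x_i$ lies outside $R$. This part includes all tuples with $\rho>2r$, and only tuples with $\rho\ge d$. By Lemma \ref{lem:basic}(a) it differs from $X_{2r}(y)$ by $\lesssim1+\log(2r/d)$. Also $|X_{2r}(y)-X_r(x)|\lesssim1$ by (a) and (b). Since $R$ is regular, the points with $d\le\theta\ell(R)/(2\cdot4^{n+1}t)$ have measure at most $\theta\mu(R)/2$. Removing them from the set where $|T_\delta(1_R\vec b)|\le A$ proves the claim.

\emph{Claim 2. If $x\in2Q\cap\spt\mu$ and $0<\lambda<|X_\delta(x)|$, then there is $r\ge\delta$ such that $B(x,r)$ is regular and $\big||X_r(x)|-\lambda\big|\le C_2$.}

The sequence $|X_{2^s\delta}(x)|$, $s\ge0$, starts above $\lambda$, has increments $\lesssim1$, and is eventually zero. So one of its terms is within a constant of $\lambda$. Now apply Lemma \ref{lem:basic}(c).

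By \eqref{eq:log} we can fix a constant $L>C_1+C_2$ such that, for all integers $l\ge0$ and $x\in2Q$, the inequality $|X_r(x)|\ge(2l+1)L-C_2$ forces $r<2^{-l-3}\ell(Q)$. Define the decreasing sets
$$
Q_l=(1+2^{-l-1})Q,\qquad\Omega_l=\{x\in Q_l\colon|X_\delta(x)|>2lL\}.
$$
For $x\in\Omega_{l+1}\cap\spt\mu$, let $R=B(x,r)$ be given by Claim 2 with $\lambda=(2l+1)L$. Then $R\subset Q_l$ by the choice of $L$. On the set given by Claim 1 we have $2lL<|X_\delta|<(2l+2)L$. Therefore
$$
\mu(R)\le2\theta^{-1}\mu\big(R\cap(\Omega_l\setminus\Omega_{l+1})\big).
$$
The Besicovitch covering theorem now gives $\mu(\Omega_{l+1})\le C_3(\mu(\Omega_l)-\mu(\Omega_{l+1}))$, where $C_3=C(n)/\theta$. Thus
$$
\mu(\{x\in Q\colon|X_\delta(x)|>2lL\})\le\mu(\Omega_l)\le\Big(\frac{C_3}{1+C_3}\Big)^l\mu(2Q),
$$
and the proposition follows.
\end{proof}

\chapter{Martingale differences near the boundaries of a random grid}

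Let $z$ be uniformly distributed in $[0,1)^n$, and write $\E$ for the expectation in $z$. For $i\ge0$ let
$$
\calD_i=\{z+2^{-i}(a+[0,1)^n)\colon a\in\Z^n\},\qquad\calD=\bigcup_{i\ge0}\calD_i,\qquad E_if=\sum_{Q\in\calD_i}\langle f\rangle_Q1_Q.
$$
Cubes of measure zero are ignored. By Fubini's theorem, almost surely $\mu(\partial Q)=0$ for all $Q\in\calD$. We use the Carleson embedding theorem in the following form. If $\gamma_Q\ge0$ and $\sum_{Q'\subset Q}\gamma_{Q'}\le C\mu(Q)$ for all $Q\in\calD$, then for arbitrary numbers $H_Q$,
\begin{equation}\label{eq:carleson}
\sum_{Q\in\calD}|H_Q|^2\gamma_Q\le C\int\sup_{Q\ni x}|H_Q|^2\,d\mu(x).
\end{equation}

\subsection*{Adapted martingales}
Let $b$ be accretive and $f\in L^2(\mu)$. Put
$$
F_i=\frac{E_if}{E_ib}\quad(i\ge0),\qquad F_i=0\quad(i<0),\qquad u_i=F_i-F_{i-1}.
$$
Then $E_i(bF_l)=E_if$ for $0\le i\le l$, and in particular $E_{i-1}(bu_i)=0$ for $i\ge1$. By Doob's inequality and martingale convergence, $\|\sup_i|F_i|\|_2\lesssim\|f\|_2$ and $bF_i\to f$ in $L^2(\mu)$. For $R\in\calD_{i-1}$, $i\ge1$, define
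$$
\Delta_R^bh=1_R\Big(\frac{E_i(bh)}{E_ib}-\frac{E_{i-1}(bh)}{E_{i-1}b}\Big).
$$
If $w$ is constant on the children of $R$ and $\int_Rbw\,d\mu=0$, then
\begin{equation}\label{eq:dual}
\int_Rhbw\,d\mu=\int_R(\Delta_R^bh)bw\,d\mu.
\end{equation}
The next lemma is standard (see \cite{NTV}), and we recall its short proof.

\begin{lemma}\label{lem:mart}
For $Q\in\calD$ and $0\le j\le j'$ we have
\begin{gather}
\sum_{i\ge0}\|u_i\|_2^2\lesssim\|f\|_2^2,\label{eq:sq}\\
\sum_{R\in\calD,\,R\subset Q}\|\Delta_R^bh\|_2^2\lesssim\inf_{c\in\mathbb C}\int_Q|h-c|^2\,d\mu,\label{eq:locsq}\\
\Big\|\max_{j\le l\le j'}|F_l-F_j|\Big\|_2^2\lesssim\sum_{j<l\le j'}\|u_l\|_2^2.\label{eq:block}
\end{gather}
\end{lemma}

\begin{proof}
With $D_i=E_i-E_{i-1}$ we have $u_i=(D_if-F_{i-1}D_ib)/E_ib$ for $i\ge1$. Since $b$ is bounded, the numbers $\|1_RD_ib\|_2^2$, $R\in\calD_{i-1}$, satisfy the Carleson condition. Orthogonality and \eqref{eq:carleson} give \eqref{eq:sq}. Applying \eqref{eq:sq} to $b1_Q(h-c)$ gives \eqref{eq:locsq}. By \eqref{eq:dual}, \eqref{eq:locsq} and duality, $\|b(F_{j'}-F_j)\|_2^2\lesssim\sum_{j<l\le j'}\|u_l\|_2^2$. Since $F_l-F_j=E_l(b(F_{j'}-F_j))/E_lb$ for $j\le l\le j'$, Doob's inequality gives \eqref{eq:block}.
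\end{proof}

\subsection*{The boundary estimate}
Let $\Gamma_{l,j}$ be the set of points at distance at most $2^{-j}$ from $\bigcup_{Q\in\calD_l}\partial Q$. It is all of $\R^n$ when $j\le l$. Define
$$
\alpha_l=\Big(\sum_{s\ge0}2^{s/2}\|1_{\Gamma_{l,l+s}}u_l\|_2^2\Big)^{1/2},\qquad l\ge0,
$$
so that
\begin{equation}\label{eq:alpha}
\|u_l\|_2\le\alpha_l,\qquad\|1_{\Gamma_{l,j}}u_l\|_2\le2^{-(j-l)/4}\alpha_l\quad(j\in\Z).
\end{equation}
The growth of $\mu$ is not used in the following result.

\begin{proposition}\label{prop:boundary}
For every integer $s\ge0$,
$$
\E\sum_{l\ge0}\|1_{\Gamma_{l,l+s}}u_l\|_2^2\lesssim(1+s)2^{-s}\|f\|_2^2.
$$
In particular, $\E\sum_l\alpha_l^2\lesssim\|f\|_2^2$.
\end{proposition}

\begin{proof}
Fix $l$ and write points as $x=(x^1,x')\in\R\times\R^{n-1}$. The set $\Gamma_{l,l+s}$ is a union of $n$ sets, one for each coordinate. By symmetry it is enough to treat
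$$
\Gamma=\{x\colon\dist(x^1,z^1+2^{-l}\Z)\le2^{-l-s}\}.
$$
Let $\E'$ be the conditional expectation given $z'$ and the set $Y=z^1+2^{-l-s}\Z$. These data determine $\calD_{l+s}$, the function $F_{l+s}$, and the projections of all the grids $\calD_i$ to $\R^{n-1}$. For $0\le i\le l$, a given point of $Y$ belongs to $z^1+2^{-i}\Z$ with conditional probability $2^{i-l-s}$. Hence
\begin{equation}\label{eq:prob}
\E'1_\Gamma(x)\le3\cdot2^{-s},\qquad x\in\R^n.
\end{equation}

For $0\le i\le l$ let
$$
N_ih(x)=\sup_I\,\langle|h|\rangle_{I\times P},
$$
where $P$ is the projection of the cube of $\calD_i$ containing $x$, and $I$ runs over all intervals $[a,a')\ni x^1$ with $a,a'\in Y$. (If $n=1$, omit $P$.) The operator $N_i$ is determined by the conditioning data, and $|E_ih|\le N_ih$. Every finite family of intervals has a subfamily with the same union and overlap at most two. Therefore $N_i$ is of weak type $(1,1)$ with constant $2$ on each column $\R\times P$, and so it is bounded on $L^2(\mu)$ with an absolute constant.

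If $l\le3$, then $|u_l|\lesssim\sum_{i\le l}N_if$, and \eqref{eq:prob} gives $\E\|1_\Gamma u_l\|_2^2\lesssim2^{-s}\|f\|_2^2$.

Let $l\ge4$. Partition $\R^n$ into boxes $U=I\times P$, where $I=2^{1-l}[a,a+1)$ with $a\in\Z$, and $P$ is the projection of a cube of $\calD_{l-1}$. Put $U^*=3I\times P$. All cubes of $\calD_{l-1}$ and $\calD_l$ that meet $U$ lie in $U^*$. For every constant $c$ and $i\in\{l-1,l\}$ we have $F_i-c=E_i(b(F_{l+s}-c))/E_ib$. Consequently
$$
|u_l|\lesssim N_{l-1}h+N_lh\quad\text{on }U,\qquad h=1_{U^*}(F_{l+s}-c).
$$
The right-hand side is determined by the conditioning data, so \eqref{eq:prob} yields
\begin{equation}\label{eq:box}
\E'\int_{U\cap\Gamma}|u_l|^2\,d\mu\lesssim2^{-s}\inf_c\int_{U^*}|F_{l+s}-c|^2\,d\mu.
\end{equation}

The interval $3I$ contains $6\cdot2^s$ points of $Y$. Each of them belongs to $z^1+2^{4-l}\Z$ with conditional probability $2^{-s-4}$. Thus, with conditional probability at least $5/8$, the box $U^*$ lies in a single cube of $\calD_{l-4}$, and then $F_{l-4}$ is constant on $U^*$. It follows that
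$$
\inf_c\int_{U^*}|F_{l+s}-c|^2\,d\mu\le2\,\E'\int_{U^*}|F_{l+s}-F_{l-4}|^2\,d\mu.
$$
Insert this in \eqref{eq:box}, sum over $U$, take expectations and use \eqref{eq:block}. The result is
$$
\E\|1_\Gamma u_l\|_2^2\lesssim2^{-s}\,\E\sum_{i=l-3}^{l+s}\|u_i\|_2^2.
$$
Summing over $l$ and using \eqref{eq:sq} finishes the proof.
\end{proof}

\chapter{The linear $Tb$ for Dini kernels}

\begin{theorem}\label{thm:linear}
Let $S$ be a linear operator with a tame Dini kernel $K(x,y)$, let $S^*$ be its transpose, and let $b,\tb$ be accretive. Suppose that for all cubes $Q$,
\begin{equation}\label{eq:lintest}
\int_Q\big(|S(1_{2Q}b)|^2+|S^*(1_{2Q}\tb)|^2\big)\,d\mu\lesssim\mu(2Q).
\end{equation}
Then $\|S\|_{L^2(\mu)\to L^2(\mu)}\lesssim1$.
\end{theorem}

The proof occupies this chapter. Nothing changes if we replace $\mu$, $K$, $b$, $\tb$ by $\lambda^{-m}\mu(\lambda\,\cdot)$, $\lambda^mK(\lambda\,\cdot,\lambda\,\cdot)$, $b(\lambda\,\cdot)$, $\tb(\lambda\,\cdot)$. So we may assume that $K(x,y)=0$ for $|x-y|\ge1/2$.

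\subsection*{Annular pieces}
For $j\ge0$ let $S_j$ be the operator with kernel
$$
K_j(x,y)=K(x,y)\big(\eta(2^j|x-y|)-\eta(2^{j+1}|x-y|)\big).
$$
This kernel is supported in $2^{-j-2}\le|x-y|\le2^{-j}$ and is $\lesssim2^{jm}$. Since $K$ is bounded, Schur's test shows that $S=\sum_{j\ge0}S_j$ converges in the operator norms of $L^2(\mu)$ and $L^\infty(\mu)$. If $Q\in\calD_q$ and $q\ge j$, then
\begin{equation}\label{eq:osc}
\osc_QK_j(\cdot,y):=\sup_{x,x'\in Q}|K_j(x,y)-K_j(x',y)|\lesssim2^{jm}\psi(2^{j-q}),
\end{equation}
and $K_j(\cdot,y)$ vanishes on $Q$ unless $Q\subset B(y,2^{1-j})$. The positive operators
$$
P_jh(x)=2^{jm}\int_{B(x,2^{1-j})}h\,d\mu
$$
are uniformly bounded on $L^p(\mu)$ for $1\le p\le\infty$.

Put $a=Sb$, $a_j=S_jb$ and $a_{\ge q}=\sum_{j\ge q}a_j$. Then $|a_j|\lesssim1$. Let $W\in\calD_q$. For $x\in W$, the function $\eta(2^q|x-y|)-1_{2W}(y)$ vanishes unless $|x-y|\sim2^{-q}$, so $|a_{\ge q}-S(1_{2W}b)|\lesssim1$ on $W$. Moreover, $\osc_W\sum_{j<q}a_j\lesssim\sum_{j<q}\psi(2^{j-q})\lesssim1$. Hence \eqref{eq:lintest} gives
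\begin{equation}\label{eq:a}
\int_W|a_{\ge q}|^2\,d\mu+\inf_c\int_W|a-c|^2\,d\mu\lesssim\mu(2W),\qquad W\in\calD_q.
\end{equation}

Fix $f,g\in L^2(\mu)$. Let $F_i,u_i,\alpha_i$ be as in the previous chapter, and let $G_i,v_i$ be the analogues of $F_i,u_i$ for $g$ and $\tb$. Define
$$
C_jh(x)=S_j(bh)(x)-a_j(x)h(x)=\int K_j(x,y)b(y)(h(y)-h(x))\,d\mu(y).
$$
Two points at distance at most $2^{-j}$ that lie in different cubes of $\calD_l$ both belong to $\Gamma_{l,j}$. Thus, for $j\in\Z$,
\begin{equation}\label{eq:jump}
|u_l(x)-u_l(y)|\le|1_{\Gamma_{l,j}}u_l|(x)+|1_{\Gamma_{l,j}}u_l|(y)\qquad\text{if }|x-y|\le2^{-j}.
\end{equation}
Together with \eqref{eq:alpha} this shows that
\begin{equation}\label{eq:C}
\|C_ju_l\|_2\lesssim2^{-(j-l)/4}\alpha_l.
\end{equation}

\subsection*{Reduction to good cubes}
For $N\ge3$,
$$
\langle S(bF_N),\tb G_N\rangle=\sum_{i=0}^N\langle S(bF_i),\tb v_i\rangle+\sum_{i=0}^N\langle S^*(\tb G_{i-1}),bu_i\rangle.
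$$
As $N\to\infty$, the left-hand side tends to $\langle Sf,g\rangle$, boundedly in $z$. The hypotheses are symmetric, so it suffices to prove, for $\sigma\in\{0,1\}$ and uniformly in $N$, that
\begin{equation}\label{eq:goal}
\Big|\E\sum_{i=0}^N\langle S(bF_{i-\sigma}),\tb v_i\rangle\Big|\lesssim\|f\|_2\|g\|_2.
\end{equation}

We insert goodness by independence, as in \cite{Hy,GH}. For $i\ge3$, call $R\in\calD_{i-1}$ \emph{good} if $3R$ is contained in its grandparent $R^{(2)}\in\calD_{i-3}$. Given $\calD_{i-1}$, the functions $F_{i-\sigma}$ and $v_i$ are determined, while each $R\in\calD_{i-1}$ is good with probability $2^{-n}$. So the expectation in \eqref{eq:goal} is unchanged if $v_i$ is replaced by $w_i$, where
$$
w_i=v_i\quad(i\le2),\qquad w_i=2^nv_i\sum_{R\in\calD_{i-1}\text{ good}}1_R\quad(3\le i\le N),\qquad w_i=0\quad(i>N).
$$
The function $w_i$ is constant on the cubes of $\calD_i$, and $E_{i-1}(\tb w_i)=0$ for $i\ge1$. Set
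$$
\calN=\Big(\|f\|_2^2+\sum_l\alpha_l^2\Big)^{1/2}\Big(\sum_i\|w_i\|_2^2\Big)^{1/2}.
$$
By \eqref{eq:sq} and Proposition \ref{prop:boundary}, $\E\calN\lesssim\|f\|_2\|g\|_2$. We split
\begin{align*}
\sum_i\langle S(bF_{i-\sigma}),\tb w_i\rangle
&=\sum_i\sum_{l=\max(i-2,0)}^{i-\sigma}\langle S(bu_l),\tb w_i\rangle+\sum_{i\ge3}\langle aF_{i-3},\tb w_i\rangle\\
&\qquad+\sum_{j\ge0}\sum_{i\ge3}\langle C_jF_{i-3},\tb w_i\rangle=:I+II+III.
\end{align*}
It remains to bound each term by a constant times $\calN$, for a fixed grid whose cubes have null boundaries.

\subsection*{The diagonal}
Let $0\le i-l\le2$, and write
$$
S(bu_l)=\sum_{j<l}S_j(bu_l)+\sum_{j\ge l}C_ju_l+a_{\ge l}u_l.
$$
If $j<l$, then $j\le i-1$. The cancellation of $\tb w_i$ on the cubes of $\calD_{i-1}$ and \eqref{eq:osc} give
$$
|\langle S_j(bu_l),\tb w_i\rangle|\lesssim\psi(2^{j-i+1})\langle P_j|u_l|,|w_i|\rangle\lesssim\psi(2^{j-i+1})\alpha_l\|w_i\|_2,
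$$
which is summable over $j<l$. By \eqref{eq:C}, $\sum_{j\ge l}\|C_ju_l\|_2\lesssim\alpha_l$.

For the last term, split the interior of $Q\in\calD_l$ into the layers
$$
Q_s=\{x\in Q\colon2^{-l-s-1}<\dist(x,\partial Q)\le2^{-l-s}\},\qquad s\ge1.
$$
If $W\in\calD_{l+s+2}$ meets $Q_s$, then $2W\subset Q\cap\Gamma_{l,l+s-1}$, and for fixed $s$ these cubes $2W$ have bounded overlap. Since $|a_{\ge l}|\lesssim s+|a_{\ge l+s+2}|$, it follows from \eqref{eq:a} that
$$
\int_{Q_s}|a_{\ge l}|^2\,d\mu\lesssim s^2\mu(Q\cap\Gamma_{l,l+s-1}).
$$
The function $u_l$ is constant on $Q$, so
$$
\|a_{\ge l}u_l\|_2^2\lesssim\sum_{s\ge1}s^2\|1_{\Gamma_{l,l+s-1}}u_l\|_2^2\lesssim\alpha_l^2.
$$
Altogether $|\langle S(bu_l),\tb w_i\rangle|\lesssim\alpha_l\|w_i\|_2$, and therefore $|I|\lesssim\calN$.

\subsection*{The paraproduct}
For $Q\in\calD$ let $H_Q=\langle f\rangle_Q/\langle b\rangle_Q$, and let $\gamma_Q$ be the sum of $\|\Delta_R^{\tb}a\|_2^2$ over the good cubes $R$ with $R^{(2)}=Q$. By \eqref{eq:dual} and the Cauchy--Schwarz inequality,
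$$
|II|\lesssim\Big(\sum_Q|H_Q|^2\gamma_Q\Big)^{1/2}\Big(\sum_i\|w_i\|_2^2\Big)^{1/2}.
$$
Fix $Q$, and let $W$ run over the maximal dyadic cubes with $3W\subset Q$. Every good $R$ with $R^{(2)}\subset Q$ lies in some $W$. The cubes $2W\subset Q$ have bounded overlap, because $\ell(W)/2\le\dist(x,Q^c)\le6\ell(W)$ for $x\in2W$. By \eqref{eq:locsq} and \eqref{eq:a},
$$
\sum_{Q'\subset Q}\gamma_{Q'}\le\sum_W\sum_{R\subset W}\|\Delta_R^{\tb}a\|_2^2\lesssim\sum_W\mu(2W)\lesssim\mu(Q).
$$
Now \eqref{eq:carleson} gives $|II|\lesssim\calN$.

\subsection*{The error terms}
By \eqref{eq:C}, the part of $III$ with $i\le j$ is
$$
\lesssim\sum_i\sum_{l\le i}\sum_{j\ge i}2^{-(j-l)/4}\alpha_l\|w_i\|_2\lesssim\sum_i\sum_{l\le i}2^{-(i-l)/4}\alpha_l\|w_i\|_2\lesssim\calN.
$$

The indices $i>j$ are grouped into the blocks
$$
J=J_{j,\nu}=\{i\ge3\colon j+2^\nu\le i<j+2^{\nu+1}\},\qquad\nu\ge0.
$$
Fix $j$ and $\nu$. Put $q=j+2^\nu-1$, so that $j\le q\le i-1$ for $i\in J$, and define
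$$
V=V_{j,\nu}=\Big(\sum_{i\in J}|w_i|^2\Big)^{1/2},\qquad
Z=Z_{j,\nu}=\sum_{l=0}^j1_{\Gamma_{l,j-1}}|u_l|+\max_{j\le l\le j+2^{\nu+1}}|F_l-F_j|.
$$
Write $F_{i-3}=F_{\min(i-3,j)}+(F_{\max(i-3,j)}-F_j)$ and apply \eqref{eq:jump} to the first term. This gives
\begin{equation}\label{eq:Z}
|F_{i-3}(y)-F_{i-3}(x)|\le Z(x)+Z(y),\qquad i\in J,\quad|x-y|\le2^{1-j}.
\end{equation}
By Fubini's theorem,
$$
\sum_{i\in J}\langle C_jF_{i-3},\tb w_i\rangle=\int b(y)\sum_{\substack{Q\in\calD_q\\ Q\subset B(y,2^{1-j})}}\Pi_Q(y)\,d\mu(y),
$$
where
$$
\Pi_Q(y)=\sum_{i\in J}\int_QK_j(x,y)\big(F_{i-3}(y)-F_{i-3}(x)\big)\tb(x)w_i(x)\,d\mu(x).
$$

For fixed $y$, this is a paraproduct with symbol $\kappa=K_j(\cdot,y)$. Indeed, if $i\in J$ and $R\in\calD_{i-1}$, $R\subset Q$, then $F_{i-3}(y)-F_{i-3}$ takes a constant value $H_R^y$ on $R$. By \eqref{eq:dual},
$$
\Pi_Q(y)=\sum_{i\in J}\sum_{R\in\calD_{i-1},\,R\subset Q}H_R^y\int_R(\Delta_R^{\tb}\kappa)\tb w_i\,d\mu.
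$$
By \eqref{eq:locsq}, the numbers $\|\Delta_R^{\tb}\kappa\|_2^2$, $R\subset Q$, satisfy the Carleson condition with constant $\lesssim(\osc_Q\kappa)^2$. So \eqref{eq:carleson}, \eqref{eq:osc} and \eqref{eq:Z} give
$$
|\Pi_Q(y)|\lesssim2^{jm}\psi(2^{j-q})\,\|1_Q(Z+Z(y))\|_2\,\|1_QV\|_2.
$$
The sum of these bounds over $Q\subset B(y,2^{1-j})$ is
$$
\lesssim\psi(2^{j-q})\big(P_j(Z^2)(y)+Z(y)^2\big)^{1/2}\big(P_j(V^2)(y)\big)^{1/2}.
$$
Integrating in $y$ and using the $L^1(\mu)$ bound for $P_j$, we obtain
\begin{equation}\label{eq:blockest}
\Big|\sum_{i\in J_{j,\nu}}\langle C_jF_{i-3},\tb w_i\rangle\Big|\lesssim\psi(2^{1-2^\nu})\|Z_{j,\nu}\|_2\|V_{j,\nu}\|_2.
\end{equation}

Each $i$ belongs to $J_{j,\nu}$ for at most $2^\nu$ values of $j$. Hence $\sum_j\|V_{j,\nu}\|_2^2\le2^\nu\sum_i\|w_i\|_2^2$. By \eqref{eq:alpha} and \eqref{eq:block},
$$
\sum_j\|Z_{j,\nu}\|_2^2\lesssim\sum_j\Big(\sum_{l\le j}2^{-(j-l)/4}\alpha_l\Big)^2+2^\nu\sum_l\|u_l\|_2^2\lesssim2^\nu\sum_l\alpha_l^2.
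$$
Thus the sum of \eqref{eq:blockest} over $j$ and $\nu$ is
$$
\lesssim\calN\sum_{\nu\ge0}2^\nu\psi(2^{1-2^\nu})\lesssim\calN\sum_{s\ge0}\psi(2^{-s})\lesssim\calN,
$$
where we used that $\psi$ is monotone. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:linear}.\qed

\chapter{From linear to multilinear operators}

We now replace the functions $b_l$ by arbitrary bounded functions, one at a time.

\begin{proposition}\label{prop:freeze}
Let $K$ be a tame $k$-linear Dini kernel and let $b_0,\dots,b_k$ be accretive. Suppose that for all cubes $Q$ and $j=0,\dots,k$,
\begin{equation}\label{eq:strongtest}
\int_Q|T^{j*}(1_{2Q}\vec b^{\,j})|^2\,d\mu\lesssim\mu(2Q).
\end{equation}
Given $i\ne j$ in $\{0,\dots,k\}$ and functions $f_l$ with $\|f_l\|_\infty\le C_b$, let $S_{j,i}$ be the linear operator with kernel
$$
K_{j,i}(x_j,x_i)=\int K(\bx)\prod_{l\ne i,j}f_l(x_l)\,d\mu(x_l).
$$
Then $K_{j,i}$ is a tame Dini kernel with constant $\lesssim1$, and $\|S_{j,i}\|_{L^2(\mu)\to L^2(\mu)}\lesssim1$.
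\end{proposition}

\begin{proof}
For $k=1$ this is Theorem \ref{thm:linear}, so let $k\ge2$. Tameness is clear. The estimates \eqref{eq:kernel} for $K_{j,i}$ follow from Lemma \ref{lem:basic}(d), because $\rho\ge|x_i-x_j|$ and $\psi$ is monotone. Note that $S_{j,i}^*=S_{i,j}$.

For $\mathbf f=(f_0,\dots,f_k)$ with $\|f_l\|_\infty\le C_b$ write
$$
\Lambda_j\mathbf f(x_j)=\int K(\bx)\prod_{l\ne j}f_l(x_l)\,d\mu(x_l).
$$
For $x_j\in Q$, the difference $S_{j,i}(1_{2Q}f_i)-\Lambda_j(1_{2Q}\mathbf f)$ is an integral over tuples with $x_i\in2Q$ and $\rho\ge\ell(Q)/2$. By Lemma \ref{lem:basic}(d),
\begin{equation}\label{eq:compare}
|S_{j,i}(1_{2Q}f_i)-\Lambda_j(1_{2Q}\mathbf f)|\lesssim\mu(2Q)\ell(Q)^{-m}\lesssim1\qquad\text{on }Q.
\end{equation}
Consider the following statements, each for all $\mathbf f$ and all choices of the indices.
\begin{itemize}
\item[$(A_\nu)$] If $f_l\ne b_l$ for at most $\nu$ indices $l\ne j$, then $\int_Q|\Lambda_j(1_{2Q}\mathbf f)|^2\,d\mu\lesssim\mu(2Q)$ for all $Q$.
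\item[$(B_\nu)$] If $f_l\ne b_l$ for at most $\nu$ indices $l\notin\{i,j\}$, then $\|S_{j,i}\|_{L^2(\mu)\to L^2(\mu)}\lesssim1$.
\end{itemize}
Statement $(A_0)$ is \eqref{eq:strongtest}. Assume $(A_\nu)$, and let $S_{j,i}$ be as in $(B_\nu)$. This operator does not depend on $f_i$ or $f_j$, so we may take $f_i=b_i$ and $f_j=b_j$. Then $(A_\nu)$ applies to both $\Lambda_j$ and $\Lambda_i$. By \eqref{eq:compare}, $S_{j,i}$ satisfies \eqref{eq:lintest} with $b=b_i$ and $\tb=b_j$. Theorem \ref{thm:linear} gives $(B_\nu)$.

Next assume $(B_\nu)$, and suppose that $f_l\ne b_l$ for exactly $\nu+1$ indices $l\ne j$. Let $i$ be one of them. Then $(B_\nu)$ gives $\|S_{j,i}(1_{2Q}f_i)\|_2^2\lesssim\mu(2Q)$, and \eqref{eq:compare} gives $(A_{\nu+1})$. By induction we reach $(B_{k-1})$, which is the assertion.
\end{proof}

\chapter{End point estimates and maximal truncations}\label{ch:end}

We need Tolsa's Calder\'on--Zygmund decomposition at height $1$; see \cite[Lemmas 2.14 and 2.15]{To}, and also \cite[Chapter 5]{MV}. In it, $R_a$ is the smallest cube of the form $6^sQ_a$, $s\ge1$, with $\mu(6R_a)\le6^{m+1}\mu(R_a)$.

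\begin{lemma}\label{lem:CZ}
Let $f\in L^1(\mu)$ have compact support, and let $\mu(\R^n)>2^{n+1}\|f\|_1$. There are cubes $Q_a$ with bounded overlap and centres $c_a$, concentric cubes $R_a\supset Q_a$, and functions $\varphi_a$ supported in $R_a$ with the following properties. We have $|f|\le1$ almost everywhere outside $\bigcup_aQ_a$. With $f^a=f1_{Q_a}/\sum_{a'}1_{Q_{a'}}$, we have
\begin{gather*}
\int\varphi_a\,d\mu=\int f^a\,d\mu,\qquad\sum_a|\varphi_a|\lesssim1,\qquad\int_{6R_a\setminus Q_a}\frac{d\mu(x)}{|x-c_a|^m}\lesssim1,\\
\mu(2Q_a)+\|\varphi_a\|_\infty\mu(6R_a)\lesssim\int_{Q_a}|f|\,d\mu.
\end{gather*}
\end{lemma}

In this chapter $K$ is a tame Dini kernel. For $p_1,\dots,p_k\in[1,\infty)$ we say that $W(p_1,\dots,p_k)$ holds if
$$
\mu(\{|T\vec f|>1\})\lesssim\sum_{i=1}^k\|f_i\|_{p_i}^{p_i}\qquad\text{for all }f_i\in L^{p_i}(\mu).
$$
By tameness, $T\vec f(x)$ depends continuously on the $f_i\in L^{p_i}(\mu)$ for each $x$. So it is enough to check this on dense subspaces.

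\begin{lemma}\label{lem:W}
If $W(p_1,\dots,p_k)$ holds and $p_i\ge2$ for some $i$, then it also holds with this $p_i$ replaced by $1$.
\end{lemma}

\begin{proof}
Say $i=1$. Fix a compactly supported $f\in L^1(\mu)$ and $f_l\in L^{p_l}(\mu)$ for $l\ge2$, and put
$$
Sh=T(h,f_2,\dots,f_k),\qquad\Xi=\|f\|_1+\sum_{l\ge2}\|f_l\|_{p_l}^{p_l}.
$$
By assumption,
\begin{equation}\label{eq:Whyp}
\mu(\{|Sh|>1\})\lesssim\|h\|_{p_1}^{p_1}+\Xi.
\end{equation}
It suffices to prove that $\mu(\{|Sf|>4\})\lesssim\Xi$. This is trivial if $\mu(\R^n)\le2^{n+1}\|f\|_1$. Otherwise Lemma \ref{lem:CZ} gives $f=g+\sum_a(f^a-\varphi_a)$ with $\|g\|_\infty\lesssim1$ and $\|g\|_1\lesssim\Xi$. By \eqref{eq:Whyp}, $\mu(\{|Sg|>1\})\lesssim\Xi$. The set
$$
\Omega=\bigcup_a2Q_a\cup\bigcup_{l\ge2}\{Mf_l>1\}
$$
has measure $\lesssim\Xi$. Outside $\Omega$ we have $|Sf|\le|Sg|+H_1+H_2$, where
$$
H_1=\sum_a\Big(1_{(6R_a)^c}|S(f^a-\varphi_a)|+1_{6R_a\setminus2Q_a}|Sf^a|\Big),\qquad H_2=\sum_a1_{6R_a}|S\varphi_a|.
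$$

By Lemma \ref{lem:basic}(d), for $x\notin\Omega$ the kernel of $S$ at $(x,y)$ satisfies the linear size estimate and the continuity estimate in $y$, with constants $\lesssim1$. Since $f^a-\varphi_a$ has integral zero, it follows that
\begin{align*}
\int_{\Omega^c}H_1\,d\mu\lesssim\sum_a\int_{Q_a}|f|\,d\mu\,\Big(&\int_{(6R_a)^c}\psi\Big(\frac{\ell(R_a)}{|x-c_a|}\Big)\frac{d\mu(x)}{|x-c_a|^m}\\
&+\int_{6R_a\setminus2Q_a}\frac{d\mu(x)}{|x-c_a|^m}\Big)\lesssim\Xi.
\end{align*}
So $\mu(\{H_1>1\}\setminus\Omega)\lesssim\Xi$.

For $H_2$, discard the indices with $\varphi_a=0$, and put $\gamma_a=\|\varphi_a\|_\infty$ and $h_a=\gamma_a^{-1/2}\varphi_a$. Then
$$
H_2^2\le\Big(\sum_a\gamma_a1_{6R_a}\Big)\Big(\sum_a|Sh_a|^2\Big).
$$
The first factor has integral $\lesssim\Xi$, so it exceeds $1$ on a set of measure $\lesssim\Xi$. In estimating the second factor we may assume, by monotone convergence, that the sum is finite. Let $\epsilon_a$ be independent random signs. Where $\sum_a|Sh_a|^2>4$, the Paley--Zygmund inequality shows that $|S(\sum_a\epsilon_ah_a)|>1$ with probability at least $3/16$. By \eqref{eq:Whyp} and Khintchine's inequality,
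$$
\mu\Big(\Big\{\sum_a|Sh_a|^2>4\Big\}\Big)\lesssim\Xi+\int\Big(\sum_a|h_a|^2\Big)^{p_1/2}d\mu\lesssim\Xi.
$$
The last step holds because $p_1\ge2$ and $\sum_a|h_a|^2\le\sum_a|\varphi_a|$, which is $\lesssim1$ and has integral $\lesssim\Xi$. Hence $\mu(\{H_2>2\})\lesssim\Xi$.
\end{proof}

\begin{proposition}\label{prop:tame}
Under the assumptions of Proposition \ref{prop:freeze}, the estimates \eqref{eq:concl} hold.
\end{proposition}

\begin{proof}
We first prove them with $T$ in place of $T_\sharp$. Fix $q>\max(2,p_1,\dots,p_k)$. By the linear case of Lemma \ref{lem:W}, the operators $S_{0,i}$ of Proposition \ref{prop:freeze} and their transposes are of weak type $(1,1)$. By the Marcinkiewicz theorem and duality they are bounded on $L^q(\mu)$, that is,
$$
\|T\vec f\|_q\lesssim\|f_i\|_q\prod_{l\ne i}\|f_l\|_\infty,\qquad i=1,\dots,k.
$$
The multilinear Riesz--Thorin theorem gives $\|T\vec f\|_q^q\lesssim\prod_i\|f_i\|_{kq}^q\le\sum_i\|f_i\|_{kq}^{kq}$. So $W(kq,\dots,kq)$ holds. By Lemma \ref{lem:W}, $W$ holds at every point of $\{1,kq\}^k$. By homogeneity, $W(1,\dots,1)$ is the weak type estimate in \eqref{eq:concl}.

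Splitting each $f_i$ into the parts where $|f_i|>1$ and where $|f_i|\le1$, we get
$$
\mu(\{|T\vec f|>2^k\})\lesssim\sum_i\int\Phi(|f_i|)\,d\mu,\qquad\Phi(\tau)=\min(\tau,\tau^{kq}).
$$
Apply this to the functions $\lambda^{-p/p_i}f_i$ and integrate against $\lambda^{p-1}\,d\lambda$. Since $1<p_i<kq$,
$$
\|T\vec f\|_p^p\lesssim\sum_i\|f_i\|_{p_i}^{p_i}\int_0^\infty\Phi(\tau)\tau^{-p_i-1}\,d\tau\lesssim\sum_i\|f_i\|_{p_i}^{p_i}.
$$
Normalising the $f_i$ gives the strong type estimate.

To pass to $T_\sharp$, we prove that, with $s=1/(2k)$,
\begin{equation}\label{eq:cotlar}
T_\sharp\vec f(x)\lesssim M(|T\vec f|^s)(x)^{1/s}+\calM\vec f(x),\qquad x\in\spt\mu.
\end{equation}
By Lemma \ref{lem:basic}(c), it is enough to bound $T_r\vec f(x)$ when $B=B(x,r)$ is regular. For $y\in B$, every tuple $(y,x_1,\dots,x_k)$ with some $x_i\notin2B$ has $\rho>r$. Hence
$$
T_r\vec f(y)=T\vec f(y)-T(1_{2B}\vec f)(y)+T_r(1_{2B}\vec f)(y).
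$$
The last term is $\lesssim\calM\vec f(x)$ by the size estimate. So Lemma \ref{lem:basic}(b) gives
$$
|T_r\vec f(x)|\lesssim\calM\vec f(x)+|T\vec f(y)|+|T(1_{2B}\vec f)(y)|,\qquad y\in B.
$$
Average the $s$th power of this over $B$. By the weak type estimate for $T$, Kolmogorov's inequality and $\mu(2B)\lesssim\mu(B)$,
$$
\big\langle|T(1_{2B}\vec f)|^s\big\rangle_B^{1/s}\lesssim\mu(B)^{-k}\prod_i\|1_{2B}f_i\|_1\lesssim\calM\vec f(x).
$$
This proves \eqref{eq:cotlar}. Finally, $M$ is bounded on $L^{p/s}(\mu)$ and on $L^{2,\infty}(\mu)$, and $\calM$ satisfies both estimates in \eqref{eq:concl} by H\"older's inequality in its strong and weak forms.
\end{proof}

\chapter{Proof of the main theorem}\label{ch:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:JN}, applied to each $T^{j*}$, shows that
$$
\int_Q|T_\delta^{j*}(1_{2Q}\vec b^{\,j})|^2\,d\mu\lesssim\mu(2Q)
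$$
for all $j$, $\delta$ and $Q$. For $0<\varepsilon<1/2$ let $U^\varepsilon$ be the operator with kernel
$$
K\cdot\big(\eta(\varepsilon\rho)-\eta(\rho/\varepsilon)\big).
$$
This is a tame Dini kernel, with constants in \eqref{eq:kernel} independent of $\varepsilon$. By Lemma \ref{lem:basic}(a),
$$
\big|\big((U^\varepsilon)^{j*}-T^{j*}_\varepsilon+T^{j*}_{1/\varepsilon}\big)(1_{2Q}\vec b^{\,j})\big|\lesssim1.
$$
So $U^\varepsilon$ satisfies \eqref{eq:strongtest}, and Proposition \ref{prop:tame} gives \eqref{eq:concl} for $U^\varepsilon_\sharp$, uniformly in $\varepsilon$. For fixed $\delta$ and $x$, dominated convergence shows that $U^\varepsilon_\delta\vec f(x)\to T_\delta\vec f(x)$ as $\varepsilon\to0$. Thus $T_\sharp\vec f\le\liminf_{N\to\infty}U_\sharp^{1/N}\vec f$, and Fatou's lemma completes the proof.
\end{proof}

\chapter{Sharpness of the Dini condition}\label{ch:sharp}

The example is a modulated convolution kernel. The oscillation is too fast to be seen by indicators of cubes, but all scales add up at a single frequency.

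\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\phi\ge0$ be smooth, supported in $\{1\le|x|\le2\}$, with $\int\phi=1$. Put $\phi_s=4^{-sn}\phi(4^{-s}\cdot)$ and $e(x)=\exp(\mathrm{i}x^1)$, where $x^1$ is the first coordinate of $x$. Define
$$
K=\sum_{s\ge1}\psi(4^{-s})K_s,\qquad K_s(\bx)=e(x_0-x_1)\prod_{l=1}^k\phi_s(x_0-x_l).
$$

\emph{Kernel estimates.} The function $K_s$ is supported in $\{4^s\le\rho\le4^{s+1}\}$, and $|K_s|+|\nabla K_s|\lesssim4^{-skn}$. If one variable moves by $h\le\rho/4$, only boundedly many terms are involved, and all have $4^s\sim\rho$. Each of them changes by
$$
\lesssim4^{-skn}\psi(4^{-s})\min(1,h)\lesssim4^{-skn}\psi(4^{-s}h),
$$
by monotonicity if $h\ge1$ and by subadditivity if $h<1$. So $K$ is a $\psi$-kernel.

\emph{Testing conditions.} Fix $j$, $\delta$, $Q$ and $x_j$, and integrate the other variables over $Q$, subject to $\rho>\delta$. The terms with $4^{s+1}\le\delta$ vanish. At most one term has $4^s\le\delta<4^{s+1}$, and it contributes at most $1$. The remaining terms are not affected by the truncation.

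For such a term choose $l\in\{0,1\}\setminus\{j\}$, and integrate first in the coordinate $x_l^1$. In this variable the product of the factors $\phi_s$ has supremum and total variation $\lesssim4^{-skn}$. An integration by parts therefore bounds this first integral by $C4^{-skn}$. The other $kn-1$ real variables range over a set of measure $\lesssim4^{s(kn-1)}$. So the term is $\lesssim4^{-s}$, and $|T_\delta^{j*}(1_Q,\dots,1_Q)|\lesssim1$ everywhere.

\emph{Unboundedness.} Let $Q=B(0,4^{N+1})$, $f_1=e1_Q$, and $f_l=1_Q$ for $l\ge2$. Then
$$
T_1\vec f(x)=e(x)\sum_{s\ge1}\psi(4^{-s})\big(\phi_s*1_Q(x)\big)^k.
$$
All terms of the sum are non-negative, and $\phi_s*1_Q=1$ on $\frac12Q$ for $s\le N$. Since $\prod_i\|f_i\|_{p_i}=|Q|^{1/p}$, we obtain
$$
\|T_1\vec f\|_{L^{p,\infty}}\ge2^{-n/p}\sum_{s=1}^N\psi(4^{-s})\prod_i\|f_i\|_{p_i}.
$$
The sum tends to infinity with $N$, because $\psi$ fails the Dini condition.
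\end{proof}

\end{document}
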